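# Canonical representations of all self-similar stable mixed moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pipiras and Taqqu found a canonical representation for the self-similar symmetric α-stable mixed moving averages generated by periodic flows. We remove the hypothesis on the flow. For 0<α<2 and 0<H<max(1,1/α), one explicit series with unconstrained data represents exactly the H-self-similar mixed moving averages. For the remaining H, only Lévy motion occurs. The series contains a random drift across scales, which we show cannot be removed. In the periodic case we also obtain a necessary and sufficient integrability condition, a canonical form for cyclic motions, a complete classification of the laws, and the exact range of existence.

## 1. Introduction

Fix 0<α<2 and H>0, and put κ=H−1/α and p=min(α,1). Norms are $L^\alpha$ (quasi-)norms, so $\|\cdot\|^p$ is subadditive. Constants C, and those implicit in ≍, depend only on α and H. Write

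$$\Delta_tf(u)=f(u+t)-f(u),\qquad D_sf(u)=e^{-\kappa s}f(e^su),\qquad D=D_{\ln 2}.$$

A *mixed moving average* (MMA) is a process with the finite-dimensional distributions of

$$X(t)=\int_Y\int_{\mathbb R}\Delta_tG_y(u)\,M(dy,du),\qquad t\in\mathbb R.$$

Here (Y,μ) is a σ-finite standard Borel space and M is a symmetric α-stable random measure with control measure μ(dy)du. The *kernel* $G(y,u)=G_y(u)$ is measurable, with $\Delta_tG\in L^\alpha$ for all t. Thus

$$-\ln \mathbb E\exp\Big(i\sum_l\theta_lX(t_l)\Big)=\Big\|\sum_l\theta_l\Delta_{t_l}G\Big\|^\alpha .$$

We write $\|X(1)\|=\|\Delta_1G\|$. The process is *H-self-similar* (H-ss) if $X(a\,\cdot)\overset d=a^HX$ for all a>0.

For a function f, let Λ(f) be the group of those s for which $D_sf=af(\cdot-\tau)+j$ a.e., for some a≠0 and τ,j∈ℝ. Following [1, Definition 2.1], an H-ss MMA is a *periodic fractional stable motion* (PFSM) if $\Lambda(G_y)\ne\{0\}$ for almost every y with $G_y$ nonconstant. It is *cyclic* (a CFSM) if these groups are also discrete.

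### 1.1 Previous results

A *profile* is a tuple $P=(q,b,F_+,F_-,\lambda)$, where q>0, b=±1, the functions $F_\pm:\mathbb R\to\mathbb R$ are measurable with $F_\pm(y+q)=bF_\pm(y)$, and λ∈ℝ vanishes unless κ=0 and b=1. Put

$$g_P(u)=|u|^\kappa F_{\operatorname{sgn}u}(\ln|u|)+\lambda\ln|u|.$$

The main theorem of Pipiras and Taqqu [1, Theorem 3.1 and Corollary 3.1] says that the PFSMs are exactly the well-defined processes

$$X(t)=\int_Z\int_0^{q(z)}\int_{\mathbb R}\Delta_tD_vg_{P_z}(u)\,M(dz,dv,du),\tag{1}$$

where $(P_z)$ is a measurable family of profiles and the control measure is σ(dz)dv du. The preprint assumes α>1 because it relies on minimal representations. These were studied further in [5], and I claim no novelty for the range of α in this statement.

Canonical representations are also known for dissipative flows, with kernel $D_vF_y$, v∈ℝ, and for identity flows [2]. Every H-ss MMA with α>1 splits into dissipative, fixed, cyclic and conservative nonperiodic parts [3]; see also the monograph [4]. To my knowledge, no canonical representation was known for the fourth part. Indeed, [3, §2] says that "there is no simple canonical representation" for conservative flows. The general descriptions available were a functional equation for the kernel [3, §2] and an invariance equation for a family of measures [7, Theorem 3.7]. Recent wavelet expansions of dyadically self-similar kernels [8] concern Gaussian fields.

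In the periodic case, [1] leaves four matters open.

- It gives explicit conditions on a single profile that are sufficient, but not necessary, for (1) to be defined (§5).
- It has no canonical representation for CFSMs, and suggests that none may exist (§4).
- It decides equality of laws only for two single profiles with the same period, and otherwise gives a necessary condition (§7). The case of constant $F_\pm$ with κ≠0 is settled in [7, Proposition 3.24].
- It has no example with H≥1 (§6).

### 1.2 The general representation

Let H<max(1,1/α). Fix a function φ and an exponent r>H by choosing

$$\phi(u)=(1-|u|)_+,\ r=1\quad(\text{if }H<1),\qquad\text{or}\qquad \phi=1_{[0,1)},\ r=1/\alpha\quad(\text{if }H<1/\alpha).$$

Either choice is allowed when both apply. The *data* of the representation are:

- a nonsingular automorphism T of a σ-finite standard Borel space (Z,σ);
- a measurable function γ: Z→ℤ;
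- measurable functions $c_k:Z\to\mathbb R$, k∈ℤ, with $\|c\|^\alpha:=\sum_k\int|c_k|^\alpha d\sigma<\infty$.

No relation between T, γ and c is required. For n∈ℤ, let $w_n=(d(\sigma\circ T^n)/d\sigma)^{1/\alpha}$, and define $\xi_n$ by $\xi_0=0$ and $\xi_{n+1}=\xi_n+2^n\gamma\circ T^n$. Put

$$A_n(z,u)=2^{n\kappa}w_n(z)\sum_{k\in\mathbb Z}c_k(T^nz)\,\phi\big(2^{-n}(u-\xi_n(z))-k\big),$$

$$K(z,u)=\sum_{n\le0}A_n(z,u)+\sum_{n>0}\big(A_n(z,u)-A_n(z,0)\big).\tag{2}$$

With control measure σ(dz)dv du, define

$$X(t)=\int_Z\int_0^1\int_{\mathbb R}2^{-\kappa v}\big[K(z,2^v(t+u))-K(z,2^vu)\big]\,M(dz,dv,du).\tag{3}$$

**Theorem 1.** Let 0<α<2.

(a) Let H<max(1,1/α). For any data, (2) converges absolutely a.e., and (3) is an H-ss MMA with $\|X(1)\|\le C\|c\|$.

(b) Conversely, every H-ss MMA with H<max(1,1/α) has the representation (3), with $\|c\|\le C\|X(1)\|$.

(c) If H≥max(1,1/α) and X is a nonzero H-ss MMA, then α≤1, H=1/α, and X is a symmetric α-stable Lévy motion.

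In (c), the bound on H and the cases α≠1 are classical [9, Chapter 7]. We give a proof that includes α=1. The data in (b) are not unique.

### 1.3 The periodic case

Call a profile *flat* if $F_+$ and $F_-$ are both a.e. constant. Define

$$I(P)=\int_0^q\|\Delta_1D_vg_P\|^\alpha dv,$$

$$J(P)=\int_0^q|F_+-F_-|^\alpha dy+\sum_\pm\int_0^1\!\!\int_0^q\frac{|e^{\kappa h}F_\pm(y+h)-F_\pm(y)+\lambda h|^\alpha}{h^{1+\alpha H}}\,dy\,dh .$$

Write P∼P′ if $F'_\pm=aF_\pm(\cdot+s)+j$ a.e. and λ′=aλ, for some a≠0 and s,j∈ℝ, with j=0 unless κ=0. The periods q and q′ need not agree. Let $\mathcal M$ be the set of classes [P] with 0<J(P)<∞. Its natural σ-field is specified in §4.

**Theorem 2.** Let 0<α<2 and H>0.

(a) We have I(P)≍J(P), uniformly over all profiles. The process (1) is well defined if and only if $\int J(P_z)\,\sigma(dz)<\infty$.

(b) The PFSMs are exactly the processes (1), as in [1]. The CFSMs are exactly the processes that have a representation (1) in which no profile is flat.

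(c) Associate with (1) the measure
$$\mathfrak m(B)=\int_{\{I(P_z)>0\}}1_B([P_z])\,I(P_z)\,\sigma(dz).$$
This gives a bijection between laws of PFSMs and finite measures on $\mathcal M$.

(d) Nonzero CFSMs exist if and only if H<max(1,1/α). If 1≤H<1/α, every PFSM is a CFSM.

### 1.4 The drift is necessary

Call a kernel G *centred* if, for some nonsingular automorphism U of (Y,μ) and measurable functions ε: Y→{±1} and j,

$$DG_y=\varepsilon(y)\Big(\frac{d(\mu\circ U)}{d\mu}(y)\Big)^{1/\alpha}G_{Uy}+j(y)\quad\text{a.e.}$$

No translation in u appears here. The periodic kernel in (1) and the dissipative kernel $D_vF_y$ are centred: take U to be the shift of v by ln 2, modulo q(z) in the periodic case.

**Theorem 3.** Let H<max(1,1/α). Let T be the shift on $Z=\mathbb Z^{\mathbb Z}$, let σ be the law of an i.i.d. sequence with a symmetric nondegenerate marginal, and let γ(z)=z₀. Let X be given by (3).

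(a) For some c, X≠0.

(b) If $\int\ln^+|\gamma|\,d\sigma<\infty$, then X has a centred kernel.

(c) Suppose $\int\ln^+|\gamma|\,d\sigma=\infty$. If $X\overset d=X'+X''$ for independent MMAs X′ and X″, and X′ has a centred kernel, then X′=0.

So, throughout this parameter range, there are nonzero processes with no component of any of the previously known canonical forms.

## 2. The shape measure

Let $L^0$ be the Polish space of measurable functions on ℝ, with local convergence in measure. Fix a jointly Borel evaluation map (f,u)↦f(u). The quotient of $L^0$ by the constants is standard Borel, since each class has a unique member with $\int_0^1\arctan f=0$. Put

$$\rho_f(u)=\int_0^1|\Delta_hf(u)|^\alpha dh,\qquad N(f)^\alpha=\int_{\mathbb R}\rho_f(u)\,du .$$

Let $\mathcal E$ be the Borel set {N<∞} in this quotient. Equalities in $\mathcal E$ are thus modulo constants, and N(f)=0 only for f=0.

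For $f\in\mathcal E$, the function $t\mapsto\|\Delta_tf\|^p$ is even, measurable, subadditive, and bounded on a set of positive measure. By Steinhaus's theorem it is locally bounded. The same argument applied to a kernel gives $\int N(G_y)^\alpha d\mu<\infty$. A change of variables gives

$$\|\Delta_tD_sf\|=e^{-Hs}\|\Delta_{e^st}f\|,\qquad N(D_sf)^\alpha=e^{-(1+\alpha H)s}\int_0^{e^s}\|\Delta_hf\|^\alpha dh.\tag{4}$$

Hence $D_s$ preserves $\mathcal E$, and $s\mapsto N(D_sf)$ is continuous and positive when f≠0.

For f≠0, let m(f) be the smallest median of the finite measure $\rho_f(u)du$. This is a Borel function, and

$$m\big(af(\cdot-\tau)\big)=m(f)+\tau\qquad(a\neq0).\tag{5}$$

In particular $\|\Delta_1f\|>0$ when f≠0. Define

$$S=\{f\in\mathcal E:N(f)=1,\ m(f)=0\},\qquad \pi f=\frac{f(\cdot+m(f))}{N(f)},\qquad\psi_s=\pi\circ D_s .$$

The maps $\psi_s$ form a Borel flow on S that commutes with f↦−f.

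The *shape measure* ν of a kernel G is the symmetrization, under f↦−f, of the image of $N(G_y)^\alpha\mu(dy)$ under $y\mapsto\pi G_y$. It is a finite measure on S.

Call a Borel map $\Psi:\mathcal E\to[0,\infty]$ *admissible* if Ψ(0)=0 and $\Psi(af(\cdot-\tau))=|a|^\alpha\Psi(f)$ for all a≠0 and τ. For such Ψ,

$$\int\Psi(G_y)\,d\mu=\int\Psi\,d\nu .\tag{6}$$

The next result adapts the uniqueness theorem of Surgailis, Rosiński, Mandrekar and Cambanis [6] to stationary increments; compare [7, §3].

**Proposition 4.** Two kernels give the same law if and only if they have the same shape measure.

*Proof.* For "if", use (6) with $\Psi(f)=\|\sum_l\theta_l\Delta_{t_l}f\|^\alpha$.

For the converse, recall that a symmetric α-stable vector with α<2 has a unique symmetric spectral measure [9, §2.4]. So the law of X determines

$$\iint\Theta(\Delta_{t_1}G,\dots,\Delta_{t_k}G)\,d\mu\,du$$

for every Borel Θ that is bounded on the unit sphere and satisfies $\Theta(ax)=|a|^\alpha\Theta(x)$.

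Put $\rho(y,u)=\rho_{G_y}(u)$ and $\rho_n=n^{-1}\sum_{i\le n}|\Delta_{h_i}G|^\alpha$, where the $h_i$ are i.i.d. uniform on [0,1]. By the strong law and Fubini's theorem, almost surely $\rho_n\to\rho$ a.e. and $\iint\rho_n\to\iint\rho$. Fix a sequence $(h_i)$ that works for both kernels. By generalized dominated convergence,

$$\iint\rho_n\cos\Big(\rho_n^{-1/\alpha}\sum_l\theta_l\Delta_{t_l}G\Big)\longrightarrow\iint\rho\cos\Big(\rho^{-1/\alpha}\sum_l\theta_l\Delta_{t_l}G\Big),$$

where each integrand is zero when its first factor is. The left side is the same for both kernels, and hence so is the right side.

Take the finite measure ρ dμ du and an independent fair sign ε. We have shown that the finite-dimensional distributions of $W_t=\varepsilon\rho^{-1/\alpha}\Delta_tG$ under this measure are determined by the law of X. They determine the joint moments, and so the joint law, of the bounded variables $\int_a^b\arctan W_t\,dt$ with a,b rational. These countably many Borel functionals separate points of $L^0$, so the law of W in $L^0$ is determined. Finally $\pi W=\varepsilon\,\pi G_y$ has law ν. ∎

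We may therefore speak of the shape measure of X. Shape measures add under independent sums. Also, X is represented by the kernel (f,u)↦f(u) on (S,ν).

The process $e^{-Hs}X(e^s\cdot)$ has kernel $D_sG$. Hence X is H-ss if and only if

$$\int\Psi(D_sf)\,d\nu=\int\Psi(f)\,d\nu\quad\text{for all }s\text{ and all admissible }\Psi.\tag{7}$$

For Borel $\varphi\ge0$ on S, take $\Psi(f)=\frac12N(f)^\alpha[\varphi(\pi f)+\varphi(-\pi f)]$. Since ν is symmetric, (7) gives

$$\int N(D_sf)^\alpha\varphi(\psi_sf)\,d\nu=\int\varphi\,d\nu.\tag{8}$$

## 3. Proof of Theorem 1

We combine two classical devices: multiscale spline expansions, as in the theory of Besov spaces [10], and averaging over dyadic grids, as in [11].

Call $f=\sum_ka_k\phi(\cdot-k)$ a *spline*. Depending on φ, splines are the continuous piecewise linear functions, or the right-continuous step functions, with knots in ℤ. They satisfy

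$$\|f\|^\alpha\asymp\sum_k|a_k|^\alpha,\qquad \|\Delta_tf\|^\alpha\le C|t|^{r\alpha}\sum_k|a_{k+1}-a_k|^\alpha\quad(|t|\le1).\tag{9}$$

For step functions both statements are direct computations. For piecewise linear functions, the first follows on each unit interval from homogeneity and compactness. The second holds because $|\Delta_tf(u)|$ is at most |t| times the larger modulus of two adjacent slopes.

Given T and γ, define an invertible operator on functions on Z×ℝ by

$$VB(z,u)=2^\kappa w_1(z)\,B\Big(Tz,\frac{u-\gamma(z)}2\Big).$$

Then

$$\|VB\|=2^H\|B\|,\qquad \Delta_{2t}V=V\Delta_t .\tag{10}$$

The definition of $\xi_n$ gives $\xi_{n+1}=\gamma+2\,\xi_n\circ T$. Together with the chain rule for $w_n$, this shows that $A_n=V^nA_0$ for all n∈ℤ.

### Part (a)

By (9) and (10), $\|A_n\|\le C2^{nH}\|c\|$. So the sum over n≤0 in (2) converges absolutely a.e.

Let $c^*=\sup_k|c_k|$ and $c_n^*=w_n\cdot(c^*\circ T^n)$. Then $\|c_n^*\|\le\|c\|$, so $\sum_{n>0}2^{-\delta n}c_n^*<\infty$ a.e. for each δ>0. For n>0, the term $|A_n(z,u)-A_n(z,0)|$ is at most

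- $2|u|\,2^{n(\kappa-1)}c_n^*(z)$ in the piecewise linear case, where κ<1;
- $2\cdot2^{n\kappa}c_n^*(z)$ in the step case, where κ<0.

Thus (2) converges absolutely a.e.

Again by (9) and (10),

$$\|\Delta_tA_n\|=2^{nH}\|\Delta_{2^{-n}t}A_0\|\le C\,2^{nH}\min(1,2^{-n}|t|)^r\,\|c\|.\tag{11}$$

Since 0<H<r, the p-th powers are summable over n∈ℤ. So $\Delta_tK=\sum_n\Delta_tA_n$ in $L^\alpha$, and $\|\Delta_tK\|\le C|t|^H\|c\|$. Shifting the summation index gives

$$\Delta_{2t}K=V\Delta_tK.\tag{12}$$

It follows that (3) is well defined and satisfies the stated bound. Its characteristic exponent is

$$\int_0^1\Phi(v)\,dv,\qquad\Phi(v)=2^{-\alpha Hv}\Big\|\sum_l\theta_l\Delta_{2^vt_l}K\Big\|^\alpha.\tag{13}$$

By (10) and (12), Φ has period 1. Multiplying all the $t_l$ by $2^a$ replaces Φ(v) by $2^{\alpha Ha}\Phi(v+a)$. Hence X is H-ss.

### Part (b)

Let X≠0 be an H-ss MMA with shape measure ν.

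**Step 1: the automorphism.** Consider the compact group

$$\Sigma=\{(x_n)_{n\ge0}:x_n\in\mathbb R/\mathbb Z,\ 2x_{n+1}=x_n\},$$

which parametrizes dyadic grids. Let Z=S×Σ, and let σ be the product of ν and the Haar probability measure. With β(f)=m(Df), set

$$T(f,x)=\Big(\psi_{\ln2}f,\ \big(x_{n+1}-2^{-n}\beta(f)\big)_{n\ge0}\Big).$$

For fixed f, the second coordinate is a group automorphism of Σ followed by a translation. So it is bijective and preserves Haar measure. By (8), T is a nonsingular automorphism with $w_1(f,x)=N(Df)$.

For z=(f,x), let θ(z)∈[0,1) represent $x_0$. Under σ, it is uniform and independent of f. Put

$$\gamma(z)=2\beta(f)+2\theta(Tz)-\theta(z),\qquad K^0(z,u)=f(u+\theta(z)).$$

Modulo 1 we have $2\beta(f)+2\theta(Tz)\equiv2x_1=x_0$. Thus γ is integer-valued.

The kernel $K^0$ represents X. Since $Df=N(Df)\,(\psi_{\ln2}f)(\cdot-\beta(f))$ in $\mathcal E$, we have, modulo constants,

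$$K^0(z,u)=2^\kappa w_1(z)\,(\psi_{\ln2}f)\Big(\frac{u+\theta(z)}2-\beta(f)\Big)=2^\kappa w_1(z)\,K^0\Big(Tz,\frac{u-\gamma(z)}2\Big).$$

That is, for some measurable j,

$$VK^0=K^0+j(z)\quad\text{a.e.}\tag{14}$$

**Step 2: interpolation.** Since θ is uniform and independent of f, for every real h we have

$$\int_Z\sum_k|K^0(z,k+h)-K^0(z,k)|^\alpha d\sigma=\int_S\|\Delta_hf\|^\alpha d\nu=|h|^{\alpha H}\|X(1)\|^\alpha.\tag{15}$$

This identity lets us use point values without any regularity of f. Define

$$L(z,u)=\sum_kK^0(z,k)\phi(u-k),\qquad B=K^0-L.$$

The number B(z,u) is a convex combination of the differences $K^0(z,u)-K^0(z,k)$ with |u−k|<1. Integrating (15) over h∈(−1,1) therefore gives $\|B\|^\alpha\le2\|X(1)\|^\alpha$. Taking h=1 in (15) and using (9) gives

$$\|\Delta_tL\|\le C|t|^r\|X(1)\|\qquad(|t|\le1).\tag{16}$$

**Step 3: the coefficients.** Put A=VB−B. By (14), A=L−VL+j a.e. The knots of VL(z,·) lie in γ(z)+2ℤ, which is contained in ℤ. Constants are splines too. Hence

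$$A(z,u)=\sum_kc_k(z)\phi(u-k)\quad\text{a.e.}$$

for some measurable $c_k$. By (9) and (10), $\|c\|\le C\|A\|\le C\|X(1)\|$.

**Step 4: telescoping.** Let K be the kernel (2) built from T, γ and c. By (14),

$$\sum_{i=-n}^{n-1}\Delta_tV^iA=\Delta_tV^nB-\Delta_tV^{-n}B=\Delta_tK^0-\Delta_tV^nL-\Delta_tV^{-n}B .$$

By (10) and (16), for $2^n\ge|t|$,

$$\|\Delta_tV^nL\|\le C|t|^r2^{n(H-r)}\|X(1)\|,\qquad\|\Delta_tV^{-n}B\|\le C2^{-nH}\|B\|.$$

Both tend to zero. So $\Delta_tK=\Delta_tK^0$ a.e. for each t.

Because X is H-ss, the function Φ in (13) is now constant, and equal to the characteristic exponent of X. Thus (3) represents X.

### Part (c)

Use the kernel f(u) on (S,ν). The identity $\Delta_2f=\Delta_1f+\Delta_1f(\cdot+1)$ gives $2^{Hp}\le2$. Hence H=1/p.

If α>1, then H=1, and equality holds in Minkowski's inequality for two functions of equal norm. So $\Delta_1f=\Delta_1f(\cdot+1)$ for ν-a.e. f. This is impossible for a nonzero function in $L^\alpha(\mathbb R)$.

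Thus α≤1, H=1/α and κ=0. For s,t>0, the two sides of

$$|\Delta_{s+t}f(u)|^\alpha\le|\Delta_sf(u)|^\alpha+|\Delta_tf(u+s)|^\alpha$$

have the same integral against ν(df)du, so they agree a.e. Therefore, for ν-a.e. f, the function $\delta(x,y)=\operatorname{sgn}(y-x)|f(y)-f(x)|^\alpha$ satisfies δ(x,y)+δ(y,z)=δ(x,z) for a.e. triple.

For a typical $x_0$, it follows that $\delta(x_0,\cdot)$ agrees a.e. with a nondecreasing function. Its Stieltjes measure $\eta_f$ satisfies

$$|f(y)-f(x)|^\alpha=\eta_f((x,y])\quad\text{for a.e. }x<y.$$

Since N(f)=1, the mass of $\eta_f$ is 2, and $N(D_sf)=1$ for all s.

The functional $\Psi(f)=N(f)^{-\alpha}\int_0^1\!\int|\Delta_hf|^{2\alpha}du\,dh$ is admissible. Fubini's theorem gives

$$\Psi(D_sf)=\tfrac12\iint\big(1-e^{-s}|x-y|\big)_+^2\,\eta_f(dx)\,\eta_f(dy).$$

By (7), its ν-integral does not depend on s. Letting s→+∞ and s→−∞ shows that $\eta_f\otimes\eta_f$ is carried by the diagonal for ν-a.e. f. So $\eta_f$ is a point mass, and f is a step function with a single jump. Hence X is a Lévy motion. ∎

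## 4. Proof of Theorem 2

Note that $D_qg_P=bg_P$ modulo constants.

### Part (a)

For a function F whose modulus has period q, write $\langle F\rangle=(\int_0^q|F|^\alpha)^{1/\alpha}$. This is invariant under translations of F. Let $Q_\pm(y)=F_\pm(y)+\lambda y$, so that

$$D_vg_P(u)=|u|^\kappa Q_{\operatorname{sgn}u}(v+\ln|u|).$$

For signs i and j, put $\delta_{ij}(h)=\langle e^{\kappa h}Q_i(\cdot+h)-Q_j\rangle$.

Split the u-integral in I(P) at −1, −1/2 and 0. On each piece, write the smaller of |u| and |u+1| as a, and the larger as $e^ha$. Then $a=(e^h-1)^{-1}$ on the unbounded pieces, and $a=(e^h+1)^{-1}$ on the bounded ones. Since ακ=αH−1, we obtain

$$I(P)=\int_0^\infty\frac{\delta_{++}^\alpha+\delta_{--}^\alpha}{(e^h-1)^{1+\alpha H}}\,e^hdh+\int_0^\infty\frac{\delta_{+-}^\alpha+\delta_{-+}^\alpha}{(e^h+1)^{1+\alpha H}}\,e^hdh.$$

On (0,1], the two weights are comparable to $h^{-1-\alpha H}$ and to 1, respectively. On [1,∞), both are comparable to $e^{-\alpha Hh}$. Moreover

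$$\langle F_+-F_-\rangle^p\le\delta_{++}^p+\delta_{+-}^p,\qquad\delta_{+-}^p\le\delta_{++}^p+\langle F_+-F_-\rangle^p,$$

and the same holds with the signs exchanged.

The first inequality gives J≤CI. By the second, I≤CJ will follow once we bound $\int_1^\infty\delta^\alpha e^{-\alpha Hh}dh$ for $\delta=\delta_{++}$ and $\delta=\delta_{--}$. Let κ₊=max(κ,0). For h∈[n−1,n], telescoping in n equal steps gives

$$\delta(h)^p\le ne^{p\kappa_+n}\,\delta(h/n)^p.$$

Since κ₊<H,

$$\int_1^\infty\delta^\alpha e^{-\alpha Hh}dh\le C\sum_{n\ge2}n^{1+\alpha/p}e^{\alpha(\kappa_+-H)n}\int_0^1\delta^\alpha dh\le CJ(P).$$

So I≍J, including infinite values.

Finally, (4) and periodicity in v give

$$\int_0^q\|\Delta_tD_vg_P\|^\alpha dv=|t|^{\alpha H}I(P),\qquad\int_0^qN(D_vg_P)^\alpha dv=\frac{I(P)}{1+\alpha H}.\tag{17}$$

The first identity completes (a). The second shows that 0<J(P)<∞ if and only if $g_P\in\mathcal E\setminus\{0\}$.

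### Two lemmas

**Lemma 5.** Suppose that $g=g_P$ and $g'=g_{P'}$ lie in $\mathcal E\setminus\{0\}$.

(i) A relation $g'=a(D_sg)(\cdot-\tau)$ in $\mathcal E$ forces τ=0. Such a relation exists if and only if P∼P′.

(ii) Λ(g)=ℝ if and only if P is flat.

*Proof.* (i) Suppose first that f≠0 satisfies $D_qf=bf$ and $f=a(D_sf)(\cdot-\tau)$. Applying $D_q$ gives $f=a(D_sf)(\cdot-e^{-q}\tau)$. By (5), τ=0.

In general, put $f=D_sg$, so that $D_qf=bf$. The relation $D_{q'}g'=b'g'$ becomes

$$f=b'(D_{q'}f)\big(\cdot-(e^{-q'}-1)\tau\big).$$

The first case gives τ=0.

Now the a.e. equality $g'=aD_sg+j$ reads

$$F'_\pm(y)-aF_\pm(y+s)=(a\lambda-\lambda')y+a\lambda s+je^{-\kappa y}.$$

A difference of two measurable periodic functions cannot tend to infinity in modulus at either end of ℝ. So λ′=aλ, and j=0 if κ≠0. This says that P∼P′. The converse follows from the same formula.

(ii) If P is flat, then $D_sg=g$ in $\mathcal E$ for all s.

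Conversely, let Λ(g)=ℝ. By (i), $D_sg=a(s)g$ with a(s+t)=a(s)a(t). Then $a(s)=a(s/2)^2>0$, so $a(s)=N(D_sg)/N(g)$ is continuous. Since a(2q)=1, we get a≡1. By the formula above, $F_\pm(\cdot+s)=F_\pm+j(s)$ a.e., where j is measurable and additive, with j(2q)=0. Hence j≡0, and $F_\pm$ are a.e. constant. ∎

**Lemma 6.** Each Λ(f), f∈S, is closed, and the sets {Λ={0}} and {Λ=ℝ} are Borel. The set

$$S_0=\{f\in S:\Lambda(f)\ne\{0\},\ \sup_sN(D_sf)<\infty\}$$

is Borel, and invariant under ψ and change of sign. Furthermore:

(i) the shape measure of every PFSM is carried by $S_0$;

(ii) for $f\in S_0$ there is a profile $P_f$, depending measurably on f, such that $g_{P_f}$ is a translate of f in $\mathcal E$.

*Proof.* We have t∈Λ(f) if and only if $\psi_tf=\pm f$. Take a Borel injection $\iota_0:S\to[0,1]$, and set $\iota(f)=\min(\iota_0(f),\iota_0(-f))$. Then Λ(f) is the zero set of

$$t\mapsto\int e^{-|s|}\,|\iota(\psi_{s+t}f)-\iota(\psi_sf)|\,ds.$$

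This function is continuous in t and Borel in f. So Λ(f) is closed, and the set of f for which Λ(f) meets a given compact interval is Borel.

On {Λ≠{0}}, let q(f) be the least positive element of Λ(f), or 1 if Λ(f)=ℝ. This is a Borel function, invariant under the flow. With q=q(f), we have

$$D_qf=b\chi\,f(\cdot-\tau),$$

where b=±1, $\chi=N(D_qf)$ and $\tau=m(D_qf)$ are Borel in f. Consequently $N(D_{s+q}f)=\chi N(D_sf)$ for all s. So χ is invariant under the flow, and $S_0=\{\Lambda\ne\{0\},\ \chi=1\}$.

(i) For E={χ>1}, (8) gives $\int_EN(D_sf)^\alpha d\nu=\nu(E)<\infty$. The integrand tends to infinity as s→∞, so ν(E)=0 by Fatou's lemma. Letting s→−∞ treats {χ<1} in the same way.

(ii) As in [3, §4], move the origin to the fixed point of the affine symmetry, by setting $g=f(\cdot-\tau/(1-e^{-q}))$. Then $D_qg=bg+j$ a.e., for a constant j.

If $e^{-\kappa q}\ne b$, add a constant to g to make j=0, and put λ=0. Otherwise κ=0 and b=1, and we subtract λ ln|u| with λ=j/q. In either case the resulting function $g_0$ satisfies $D_qg_0=bg_0$ a.e. Define $F_\pm(y)=e^{-\kappa y}g_0(\pm e^y)$ on [0,q), and extend by $F_\pm(y+q)=bF_\pm(y)$. All these operations are measurable in f. ∎

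If 0<J(P)<∞, then $\pi g_P\in S_0$. By the two lemmas, $P\mapsto\pi g_P$ identifies $\mathcal M$ with the set of orbits of $S_0$ under ψ and change of sign. We give $\mathcal M$ the quotient σ-field.

### Part (b)

By Proposition 4 and Lemma 6, being a PFSM or a CFSM is a property of ν, so it can be tested on any kernel.

The process (1) satisfies (7), because $v\mapsto\Psi(D_vg_P)$ has period q. Also $q\in\Lambda(D_vg_P)=\Lambda(g_P)$. So (1) is a PFSM. A closed subgroup of ℝ is either discrete or all of ℝ. After discarding the z for which $g_{P_z}$ is constant, Lemma 5(ii) therefore shows that (1) is a CFSM exactly when almost no profile is flat.

It remains to represent a given PFSM in the form (1). For admissible Ψ and $f\in S_0$, let $\Psi^*(f)$ be the mean of the q(f)-periodic function $v\mapsto\Psi(D_vf)$. On the invariant set $E=S_0\cap\{q\le q_0\}$, and for $R>q_0$,

$$(R-q_0)\Psi^*(f)\le\int_0^R\Psi(D_vf)\,dv\le(R+q_0)\Psi^*(f).$$

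By (7), applied to $\Psi\cdot(1_E\circ\pi)$, the middle term has integral $R\int_E\Psi\,d\nu$ over E. Divide by R, let R→∞, and then let $q_0\to\infty$. We obtain $\int\Psi\,d\nu=\int\Psi^*d\nu$.

By (6), X has the representation (1) with $Z=S_0$, σ(df)=ν(df)/q(f), and the profiles $P_f$.

### Part (c)

For admissible Ψ, put

$$\overline\Psi([P])=\frac1{I(P)}\int_0^q\Psi(D_vg_P)\,dv .$$

This is the ratio of the long-run means of $\Psi(D_vg_P)$ and $\|\Delta_1D_vg_P\|^\alpha$. So it depends only on [P]. It is measurable by Lemma 6(ii). For the process (1), equation (6) reads

$$\int\Psi\,d\nu=\int\overline\Psi\,d\mathfrak m.\tag{18}$$

Hence $\mathfrak m$ determines the law.

Conversely, regard a measurable set $B\subset\mathcal M$ as an invariant subset of $S_0$, and take $\Psi_B(f)=\|\Delta_1f\|^\alpha1_B(\pi f)$. Then $\overline{\Psi_B}=1_B$. By Proposition 4 and (18), the law determines $\mathfrak m$.

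Finally, let $\mathfrak m$ be any finite measure on $\mathcal M$. For Borel E⊂S, define

$$\nu(E)=\int\overline{\Psi^E}\,d\mathfrak m,\qquad\Psi^E(f)=\tfrac12N(f)^\alpha\big[1_E(\pi f)+1_E(-\pi f)\big].$$

This is a symmetric measure carried by $S_0$, and it is finite by (17). By monotone convergence it satisfies (18) for all admissible Ψ. Since $\overline{\Psi\circ D_s}=\overline\Psi$, it satisfies (7). So the kernel f(u) on (S,ν) defines a PFSM. Testing with $\Psi_B$ shows that its associated measure is $\mathfrak m$.

### Part (d)

Take b=1, $F_-=0$ and λ=0.

If H<1, let $F_+=\cos$ and q=2π. Then $|e^{\kappa h}F_+(y+h)-F_+(y)|\le Ch$ for 0<h≤1, so J<∞.

If H<1/α, let q=1 and $F_+(y)=e^{-\kappa(y-\lfloor y\rfloor)}$. For y∈[0,1) and 0<h<1, the difference $e^{\kappa h}F_+(y+h)-F_+(y)$ is bounded, and it vanishes unless y≥1−h. Hence

$$J\le C+C\int_0^1h^{-\alpha H}dh<\infty.$$

Neither profile is flat, so each gives a nonzero CFSM.

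If H≥max(1,1/α), Theorem 1(c) leaves only Lévy motion, for which Λ=ℝ. So there is no nonzero CFSM.

If 1≤H<1/α, then κ≠0 and $\int_0^1|e^{\kappa h}-1|^\alpha h^{-1-\alpha H}dh=\infty$. Every nonzero flat profile then has J=∞, so every PFSM is a CFSM. ∎

## 5. Proof of Theorem 3

Here $w_n=1$. Write $K_z=K(z,\cdot)$, and let $G_{z,v}=D_{v\ln2}K_z$ be the kernel of (3). By (12), $V^nK=K$ modulo functions of z, for all n∈ℤ.

### Part (a)

Choose a∈ℤ with 0<σ(z₀=a)<1. Let

$$E=\{z:z_0=a,\ z_i\ne a\text{ for }1\le|i|\le n_0\},$$

which has positive measure. Take $c_0=1_E$, and $c_k=0$ for k≠0.

For z∈E we have $A_0(z,\cdot)=\phi$, and $A_n(z,\cdot)=0$ for $1\le|n|\le n_0$. The estimate (11) also holds with z fixed, and gives, for a.e. z∈E,

$$N(K_z-\phi)^p\le C\sum_{|n|>n_0}\big(2^{nH}\min(1,2^{-nr})\big)^p.$$

For large $n_0$ this is less than $N(\phi)^p$. Then $K_z\neq0$ for a.e. z∈E, so X≠0.

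### Part (b)

By the Borel–Cantelli lemma, $\xi_{-n}=-\sum_{i=1}^n2^{-i}z_{-i}$ converges a.s. This is the usual logarithmic moment criterion for perpetuities [12]. The limit ζ satisfies ζ=γ+2ζ∘T.

Put K′(z,u)=K(z,u+ζ(z)). Replacing K by K′ in (3) does not change the law. The relation VK=K becomes $DK'_z=K'_{Tz}$ in $\mathcal E$. So the new kernel is centred, with U(z,v)=(Tz,v).

### Part (c)

**Step 1: $|\xi_{-n}|\to\infty$ in probability.** Fix R>0. Since $\sum_i\sigma(|\gamma|>2^iR)=\infty$, the second Borel–Cantelli lemma shows that the number $k_n$ of i∈{1,…,n} with $2^{-i}|z_{-i}|>R$ tends to infinity a.s.

Erdős's form of the Littlewood–Offord inequality [13] says that a sum of k numbers of modulus greater than R, with independent fair signs, lies in a given interval of length 2R with probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}$. Apply this to the $k_n$ large terms, conditionally on all the moduli and on the other signs. We get $\sigma(|\xi_{-n}|\le R)\to0$.

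**Step 2: two properties of ν.** For f≠0, define

$$\ell_n(f)=2^{-n}m(D^{-n}f)-m(f),\qquad a_n(f)=N(D^{-n}f)/N(f).$$

Both are unchanged when f is translated or multiplied by a nonzero scalar.

The relation $V^{-n}K=K$ gives, in $\mathcal E$,

$$D^{-n}G_{z,v}=G_{T^{-n}z,v}\big(\cdot-2^{n-v}\xi_{-n}(z)\big).$$

Hence, on the T-invariant set $\{K_z\neq0\}$,

$$\ell_n(G_{z,v})=2^{-v}\xi_{-n}(z)+2^{-n}m(G_{T^{-n}z,v})-m(G_{z,v}),\qquad a_n(G_{z,v})=\frac{N(G_{T^{-n}z,v})}{N(G_{z,v})}.$$

Since T preserves σ, the last two terms of $\ell_n$ are tight, and so is $1/a_n$. Tightness and convergence in measure pass to the finite measure $N(G_{z,v})^\alpha d\sigma\,dv$ by absolute continuity. With Step 1, the shape measure ν of X therefore satisfies

$$\nu(|\ell_n|\le R)\to0\ \text{ for each }R,\qquad\eta(\epsilon):=\sup_n\nu(a_n<\epsilon)\to0\ \text{ as }\epsilon\to0.\tag{19}$$

**Step 3: centred summands.** Let X′ have a centred kernel G′ on (Y,μ). Its shape measure ν′ satisfies ν′≤ν. Put $d\mu_1=N(G'_y)^\alpha d\mu$, a finite measure.

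Centredness and a change of variables give

$$\int N(D^{-n}G'_y)^\alpha\,1\{|m(D^{-n}G'_y)|>R\}\,d\mu=\mu_1\big(|m(G'_y)|>R\big).$$

Splitting according to whether $a_n(G'_y)<\epsilon$, we obtain

$$\mu_1\big(|m(D^{-n}G'_y)|>R\big)\le\eta(\epsilon)+\epsilon^{-\alpha}\mu_1\big(|m(G'_y)|>R\big)\quad\text{for all }n.$$

Letting R→∞ and then ε→0 shows that $m(D^{-n}G'_y)$ is tight under $\mu_1$. So $\ell_n$ is tight under ν′. But (19) and ν′≤ν give $\nu'(|\ell_n|\le R)\to0$ for every R. Hence ν′=0, and X′=0. ∎
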